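\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}

\title[Standing waves in potential wells without symmetry]
{Uniqueness and stability of standing waves for all frequencies in one-dimensional potential wells without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study standing waves of the focusing nonlinear Schr\"odinger equation on the line, with power $p$ and a potential $V$ that need not have any symmetry. If $V$ is a single well, the positive solution is unique and non-degenerate for every $p>1$ and every frequency. Among continuous traps, this uniqueness characterizes single wells. All these waves are orbitally stable when $1<p\le3$, in particular for the cubic equation, while for each $p>3$ some single well has an unstable ground state. For convex traps, stability extends to $p\le5$, and we determine all standing waves: each eigenfunction generates exactly one branch, the mass increases along it, and there are no other solutions. This classification fails for every $p>5$. The proofs rest on two identities that write the linearized quadratic form as a sum of non-negative terms.
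\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
 i\psi_t=-\psi_{xx}+V(x)\psi-|\psi|^{p-1}\psi,\qquad (t,x)\in\R\times\R,
\end{equation}
with $1<p<\infty$ and a real potential $V$. For $p=3$ it describes an attractive Bose--Einstein condensate in an elongated trap, and also light in a planar waveguide with Kerr nonlinearity. Neither model requires $V$ to be even. For instance, a waveguide whose cover and substrate are different materials gives a potential with different limits at $\pm\infty$.

We call $V$ a \emph{trap} if $V(x)\to\infty$ as $|x|\to\infty$. We work with two classes of potentials, the second contained in the first.
\begin{enumerate}
\item[(W)] \emph{Single wells.} $V\in L^1_{\mathrm{loc}}(\R)$ is not a.e.\ constant, and for some $x_0\in\R$ it is non-increasing on $(-\infty,x_0)$ and non-decreasing on $(x_0,\infty)$.
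\item[(C)] \emph{Convex traps.} $V\colon\R\to\R$ is convex and is a trap.
\end{enumerate}
Condition (W) allows jumps, an integrable singularity at $x_0$, and arbitrary growth. The two sides of the well are unrelated. The energy space is
\[
 X:=\{v\in H^1(\R): V|v|^2\in L^1(\R)\},\qquad
 \|v\|_X^2:=\int_\R\bigl(|v'|^2+(1+|V|)|v|^2\bigr)dx .
\]
It is the form domain of $H:=-\p_x^2+V$, which is bounded from below. We write $\lambda_0:=\inf\sigma(H)$. If $V$ is a trap, $\sigma(H)$ consists of simple eigenvalues $\lambda_0<\lambda_1<\cdots$. Equation \eqref{NLS} is locally well-posed in $X$ and conserves the mass $\|\psi\|_{L^2}^2$ and the energy
\[
 E(\psi):=\frac12\int_\R\bigl(|\psi_x|^2+V|\psi|^2\bigr)dx-\frac1{p+1}\|\psi\|_{L^{p+1}}^{p+1};
\]
see Appendix~\ref{sec-lwp}.

A \emph{standing wave} is a solution $e^{i\omega t}\phi(x)$ with $\omega\in\R$ and $\phi\in X\setminus\{0\}$. Its profile satisfies
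\begin{equation}\label{sp}
 -\phi''+V(x)\phi+\omega\phi-|\phi|^{p-1}\phi=0,
\end{equation}
that is, it is a critical point of the action $S_\omega:=E+\frac\omega2\|\cdot\|_{L^2}^2$. A non-trivial solution of least action is a \emph{ground state}. Our first result is the following.

\begin{theorem}\label{thm-unique}
Let $1<p<\infty$ and assume {\rm(W)}.
\begin{enumerate}
\item[(i)] For each $\omega\in\R$, equation \eqref{sp} has at most one positive solution $\phi_\omega\in X$.
\item[(ii)] The function $\log\phi_\omega$ is concave. The operator $H+\omega-p\phi_\omega^{p-1}$ has exactly one negative eigenvalue and trivial kernel. The set $\Omega$ of frequencies for which $\phi_\omega$ exists is open, and $\Omega\ni\omega\mapsto\phi_\omega\in X$ is $C^1$.
\item[(iii)] If $V(-\infty)=V(+\infty)\in(-\infty,\infty]$, then $\Omega=(-\lambda_0,\infty)$, and for $\omega\in\Omega$ the ground states are the functions $e^{i\theta}\phi_\omega$, $\theta\in\R$.
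\end{enumerate}
\end{theorem}

We turn to the dynamics.

\begin{definition}
A standing wave $e^{i\omega t}\phi$ is \emph{orbitally stable} if for each $\e>0$ there is $\delta>0$ such that every solution of \eqref{NLS} with $\|\psi(0)-\phi\|_X<\delta$ exists for all $t\ge0$ and stays within $X$-distance $\e$ of $\{e^{i\theta}\phi:\theta\in\R\}$. It is \emph{unstable} if it is not orbitally stable.
\end{definition}

We recall some earlier work. By the theory of Grillakis, Shatah and Strauss \cite{GSS}, the stability of a non-degenerate ground state is decided by the sign of $\frac{d}{d\omega}\|\phi_\omega\|_{L^2}^2$, when this number is not zero. For $V=0$ the sign follows from scaling, and the threshold is the $L^2$-critical power $p=5$. With a potential, perturbation arguments apply near $\omega=-\lambda_0$ (Rose and Weinstein \cite{RW}) and for large $\omega$ (Fukuizumi and Ohta \cite{FO1,FO2}, Fukuizumi \cite{F}). For large $\omega$ the threshold is again $p=5$.

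The results for all frequencies that we know of rely on symmetry. McLeod, Stuart and Troy \cite{MST} treated bounded even potentials; see also Stuart \cite{St}. Noris, Tavares and Verzini \cite{NTV} treated the ball. Building on their method, Fukaya, Ikeda and Kikuchi \cite{FIK} proved uniqueness and non-degeneracy of the ground state for even single wells of class $C^1(\R\setminus\{0\})$. They obtained stability for all frequencies when $p\le5$ and $2V+xV'$ is non-decreasing in $|x|$. Their paper is our starting point. Bai \cite{Bai} recently proved monotonicity of the mass for the planar cubic equation with radial harmonic and quartic traps. Without symmetry, the available results concern limiting regimes; see, for example, \cite{FW,GLW}.

Our main theorem removes the symmetry.

\begin{theorem}\label{thm-stability}
Assume either {\rm(W)} and $1<p\le3$, or {\rm(C)} and $1<p\le5$. Then $\frac{d}{d\omega}\|\phi_\omega\|_{L^2}^2>0$ for every $\omega\in\Omega$, and every positive standing wave $e^{i\omega t}\phi_\omega$ is orbitally stable.
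\end{theorem}

\begin{corollary}\label{cor-min}
In the setting of Theorem~\ref{thm-stability}, let $V$ be a trap and $p<5$. For each $m>0$ there is exactly one $\omega$ with $\|\phi_\omega\|_{L^2}^2=m$, and $\phi_\omega$ is, up to phase, the only minimizer of $E$ at mass $m$.
\end{corollary}

For convex traps we can also describe the excited states. When $V=x^2$, branches of solutions bifurcate from the Hermite functions \cite{KKMST,KAT}, and the computations of Alfimov and Zezyulin \cite{AZ} suggest that there are no other solutions. Uniqueness with a prescribed number of nodes is known in the radial class in some cases. Tang \cite{Tang} proved it for $V=0$ in dimensions $d\ge3$, and Chen and Wang \cite{CW} for $V=|x|^2$, $\omega=0$ and $d\ge2$. The next theorem assumes no symmetry of the potential or of the solution.

\begin{theorem}\label{thm-class}
Let $1<p\le5$ and assume {\rm(C)}. For each integer $k\ge0$, equation \eqref{sp} has a real solution $\phi_{k,\omega}\in X$ with exactly $k$ zeros if and only if $\omega>-\lambda_k$. It is unique once we require it to be positive near $-\infty$. Moreover:
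\begin{enumerate}
\item[(i)] every non-trivial solution of \eqref{sp} in $X$ equals $e^{i\theta}\phi_{k,\omega}$ for some $k$ and $\theta$;
\item[(ii)] $H+\omega-p|\phi_{k,\omega}|^{p-1}$ has exactly $k+1$ negative eigenvalues and trivial kernel;
\item[(iii)] $\omega\mapsto\phi_{k,\omega}\in X$ is $C^1$ and $\frac{d}{d\omega}\|\phi_{k,\omega}\|_{L^2}^2>0$. If $p<5$, each positive mass occurs exactly once on each branch.
\end{enumerate}
\end{theorem}

In particular, in an even convex trap every standing wave is even or odd. The single-well condition and the exponents $3$ and $5$ are optimal in the following sense.

\begin{theorem}\label{thm-sharp}
\begin{enumerate}
\item[(i)] Let $p>1$, and let $V$ be a continuous trap that does not satisfy {\rm(W)}. Then \eqref{sp} has at least two positive solutions for all large $\omega$.
\item[(ii)] For each $p>3$ there is a continuous trap satisfying {\rm(W)} with an unstable ground state. If $3<p<5$, then for this trap $E$ has two distinct positive minimizers at some mass.
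\item[(iii)] Let $p>5$ and $V(x)=|x|$. There are arbitrarily large $\omega$ for which the real solution of \eqref{sp} with one zero is not unique up to sign.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) Thus the threshold for stability at all frequencies in general single wells is the cubic power, and not the $L^2$-critical one. The exponent $3$ is known to play a role for a repulsive delta potential (Fukuizumi and Jeanjean \cite{FJ}). Our example imitates the corresponding Robin boundary condition by a narrow well next to a steep wall.

(ii) Theorem~\ref{thm-sharp}\,(i) is a version of a familiar concentration phenomenon \cite{FW,KKP}. We prove it to obtain the exact converse of Theorem~\ref{thm-unique}\,(i).

(iii) For $p\le3$, Theorem~\ref{thm-stability} contains the stability theorem of \cite{FIK}. For $3<p\le5$, that theorem covers some even non-convex potentials which we do not revisit. We make no claim about the stability of excited states, or about non-radial potentials in higher dimensions.
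\end{remark}

Let us describe the method. Instead of following the sign changes of $\p_\omega\phi_\omega$, we write a perturbation $h$ of a solution $u$ as an infinitesimal displacement of the density $|u|^s$ along a vector field $\xi$:
\[
 h=\xi u'+\tfrac1s\,\xi'u .
\]
In terms of $\xi$, the linearized quadratic form becomes a sum of terms with definite signs (Lemmas~\ref{lem-id1} and~\ref{lem-id2}). The factors $3-p$ and $5-p$ appear as coefficients. In the first identity the potential enters only through the Hamiltonian of the ordinary differential equation, which is non-negative in any single well.

For $s=p+1$, the first identity is a form of the Brascamp--Lieb variance inequality \cite{BL}. The substitution with $s=2$ is the one behind displacement convexity \cite{McC,CS}. Non-degeneracy then yields uniqueness by shooting, in the tradition of Coffman \cite{Cof} and Kwong \cite{Kw}.

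Section~\ref{sec-basic} collects elementary facts. Sections~\ref{sec-nond}, \ref{sec-unique} and~\ref{sec-ex} deal with non-degeneracy, uniqueness and existence. Stability is proved in Section~\ref{sec-sta}, and Theorem~\ref{thm-sharp} in Section~\ref{sec-sharp}. Appendix~\ref{sec-lwp} treats the Cauchy problem.

\section{Basic properties of solutions}\label{sec-basic}

In Sections~\ref{sec-basic}--\ref{sec-sta} we assume (W). We put
\[
 \kappa:=\frac{p-1}{p+1},\qquad V_\infty:=\min\{V(-\infty),V(+\infty)\}\in(-\infty,\infty].
\]
The real and imaginary parts of a solution of \eqref{sp} in $X$ solve the same linear equation. Their Wronskian is constant and integrable, hence zero. So every solution is a real one times a phase, and functions are real-valued from now on unless we discuss \eqref{NLS}.

For an open interval $I$, let $X_I$ consist of the functions in $X$ that vanish outside $I$. Those with compact support in $I$ are dense in $X_I$. A \emph{solution on $I$} is a function $u\in X_I\setminus\{0\}$ that satisfies \eqref{sp} in $I$. Unless stated otherwise, $I$ is either $\R$ or bounded. A solution is $C^1$ on $\overline I$, and $u'$ is locally absolutely continuous there. Its zeros in $\overline I$ are simple, by uniqueness for the initial value problem. We call $u$ a \emph{$k$-solution} if it has exactly $k$ zeros in $I$ and is positive on its leftmost nodal interval.

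Let $\omega>-V_\infty$. Choose $\ell>|x_0|$ and $c>0$ with $V+\omega\ge c(1+|V|)$ for $|x|\ge\ell$. We have $V\in L^1(-\ell,\ell)$ and
$\|v\|_{L^\infty(-\ell,\ell)}^2\le\e\|v'\|_{L^2}^2+C_\e\|v\|_{L^2(-\ell,\ell)}^2$. Hence, for large $\Lambda$,
\begin{equation}\label{eq-inner}
 (v,h)_*:=\int_\R\bigl(v'h'+(V+\omega+\Lambda1_{[-\ell,\ell]})vh\bigr)dx
\end{equation}
is an inner product whose norm is equivalent to $\|\cdot\|_X$, locally uniformly in $\omega$. If $g$ is bounded and tends to zero at infinity, then $H+\omega+g\colon X\to X^*$ is a compact perturbation of a coercive operator. It is therefore Fredholm of index zero, and its essential spectrum has a positive lower bound.

\begin{lemma}\label{lem-zeros}
\begin{enumerate}
\item[(i)] A positive solution on $\R$ can exist only if $\omega>-V_\infty$.
\item[(ii)] If $\omega>-V_\infty$, every solution on $\R$ has finitely many zeros.
\item[(iii)] Let $u$ be a $k$-solution on $\R$ with $\omega>-V_\infty$. Let $u_n$ be solutions on $\R$ or on $(-n,n)$, with frequencies $\omega_n\to\omega$, such that $u_n\to u$ in $X$. Then $u_n$ is a $k$-solution for large $n$.
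\end{enumerate}
\end{lemma}

\begin{proof}
If $\omega\le-V_\infty$, a positive solution is concave on a half-line and cannot tend to zero there. This proves (i).

For (ii), choose $\ell$ with $V+\omega-|u|^{p-1}\ge c>0$ for $|x|\ge\ell$. If $u(z)=0$ with $z\ge\ell$, testing \eqref{sp} with $u1_{(z,\infty)}$ gives $u=0$ on $(z,\infty)$, which is impossible. The same holds for $z\le-\ell$, and simple zeros do not accumulate.

In (iii), $u_n\to u$ uniformly, so the same argument excludes interior zeros of $u_n$ with $|x|\ge\ell$ for large $n$. By the equation, $u_n\to u$ in $C^1([-\ell,\ell])$. The claim follows because the zeros of $u$ are simple.
\end{proof}

For a solution $u$ on $I$ we define
\[
 P:=u'^2-(V+\omega)u^2+\frac2{p+1}|u|^{p+1}.
\]
By \eqref{sp},
\begin{equation}\label{eq-log}
 u'^2-uu''=P+\kappa|u|^{p+1}.
\end{equation}

\begin{lemma}\label{lem-P}
We have $P\ge0$ a.e.\ in $I$. If $I$ is bounded or $V$ is a trap, then $P>0$ a.e.\ in $I$. If $u$ is positive, then $P>0$ on some interval and $\log u$ is concave.
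\end{lemma}

\begin{proof}
On $I\setminus\{x_0\}$ the equation gives $dP=-u^2\,dV$ in the sense of measures. So $P$ is non-decreasing to the left of $x_0$ and non-increasing to the right.

If $I=(a,b)$ is bounded, it follows that $P\ge u'(a)^2>0$ on $I\cap(-\infty,x_0)$ and $P\ge u'(b)^2>0$ on $I\cap(x_0,\infty)$.

If $I=\R$, then $P\in L^1(\R)$, so $P(\pm\infty)=0$. Thus $P(x)=\int_x^\infty u^2\,dV\ge0$ for a.e.\ $x>x_0$, and similarly for $x<x_0$. For a trap these integrals are positive, by Lemma~\ref{lem-zeros}\,(ii). Suppose that $u>0$ and $P=0$ a.e. Then $V$ is constant on each side of $x_0$, and the definition of $P$ shows that $V$ agrees a.e.\ with a continuous function. This contradicts (W). So $P>0$ on some interval, by monotonicity.

Finally, \eqref{eq-log} gives $(\log u)''<0$ when $u>0$.
\end{proof}

\section{Non-degeneracy of standing waves}\label{sec-nond}

Let $u$ be a solution on $I$. On $X_I$ we consider
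\[
 L:=-\p_x^2+V+\omega-p|u|^{p-1},\qquad Q(v,h):=\langle Lv,h\rangle,\qquad Q(h):=Q(h,h).
\]
The \emph{Morse index} of $u$ is the largest dimension of a subspace on which $Q$ is negative definite. Integrals in this section are over $I$. Testing \eqref{sp} with $uf^2$ gives
\begin{equation}\label{eq-gs}
 Q(uf)=\int u^2f'^2-(p-1)\int|u|^{p+1}f^2,
\end{equation}
if $f\in H^1$ has compact support, or if $f$ is bounded and Lipschitz.

\subsection{Positive solutions in a single well}
Let $u>0$ on $I=(a,b)$ and let $s\ge2$. For $h\in X_I$ we set
\begin{equation}\label{eq-xi}
 f:=\frac hu,\qquad \xi(x):=\frac{s}{u(x)^s}\int_a^xu^{s-1}h\,dy,
 \qquad\text{so that}\qquad f=\frac{u'}u\xi+\frac{\xi'}s .
\end{equation}

\begin{lemma}\label{lem-id1}
If $h\in X_I$ has compact support in $I$ and $\int u^{s-1}h=0$, then
\begin{equation}\label{eq-id1}
 Q(h)=\int u^2\bigl(f'+\kappa u^{p-1}\xi\bigr)^2+\kappa\int Pu^{p-1}\xi^2
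 +\frac{\kappa(2s-p-1)}{s^2}\int u^{p+1}\xi'^2 .
\end{equation}
\end{lemma}

\begin{proof}
The constraint gives $\xi\in C^1_c(I)$. Put $g:=\xi u'/u$, so that $f-g=\xi'/s$. We expand
\[
 \int u^2f'^2=\int u^2(f'+\kappa u^{p-1}\xi)^2-2\kappa\int u^{p+1}\xi f'-\kappa^2\int u^{2p}\xi^2 .
\]
Since $\kappa(p+1)=p-1$, integration by parts gives
\[
 -2\kappa\int u^{p+1}\xi f'=\int u^{p+1}\bigl(2(p-1)fg+2\kappa f\xi'\bigr).
\]
By \eqref{eq-log} we have $-\kappa u^{p-1}=P/u^2+(u'/u)'$. Hence
\begin{align*}
 -\kappa^2\int u^{2p}\xi^2
 &=\kappa\int Pu^{p-1}\xi^2+\kappa\int u^{p+1}\xi^2\Bigl(\frac{u'}u\Bigr)'\\
 &=\kappa\int Pu^{p-1}\xi^2-\int u^{p+1}\bigl((p-1)g^2+2\kappa g\xi'\bigr).
\end{align*}
We insert these formulas into \eqref{eq-gs}. Apart from the first two terms of \eqref{eq-id1}, what remains is the integral of $u^{p+1}$ times
\[
 -(p-1)(f-g)^2+2\kappa(f-g)\xi'=\frac{\kappa(2s-p-1)}{s^2}\,\xi'^2. \qedhere
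\]
\end{proof}

\begin{proposition}\label{prop-pos}
Let $u$ be a positive solution on $I$, and let $s\ge\max\{2,(p+1)/2\}$. Then $Q(h)>0$ for all $h\in X_I\setminus\{0\}$ with $\int u^{s-1}h=0$.
\end{proposition}

\begin{proof}
The constraint is a continuous linear functional on $X_I$. So $h$ is the limit in $X$ of functions $h_n$ with compact support in $I$ that satisfy it. By \eqref{eq-xi}, $f_n\to f$ in $H^1_{\mathrm{loc}}(I)$ and $\xi_n\to\xi$ locally uniformly. All three integrands in \eqref{eq-id1} are non-negative. Passing to the limit on compact subintervals, we obtain
\[
 Q(h)\ge\int u^2(f'+\kappa u^{p-1}\xi)^2+\kappa\int Pu^{p-1}\xi^2\ge0 .
\]
If $Q(h)=0$, then $(f,\xi)$ solves the linear system
\[
 f'=-\kappa u^{p-1}\xi,\qquad \xi'=sf-s(u'/u)\xi\qquad\text{on }I.
\]
Also $\xi$, and hence $f$, vanishes on an interval where $P>0$. Therefore $f\equiv0$.
\end{proof}

\subsection{Arbitrary solutions in a convex trap}
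Here we assume (C). Then $V$ is locally Lipschitz and $dV'$ is a non-negative measure. Moreover $u''$ is locally Lipschitz in $I$, and $Lu'=-V'u$ a.e. For $\xi\in C_c^2(I)$ we put
\[
 h_\xi:=\xi u'+\tfrac12\xi'u,\qquad\text{so that}\qquad 2uh_\xi=(u^2\xi)'.
\]
The function $\xi$ need not vanish at the zeros of $u$.

\begin{lemma}\label{lem-id2}
For every solution $u$ on $I$ and every $\xi\in C^2_c(I)$,
\begin{equation}\label{eq-id2}
 Q(h_\xi)=\frac14\int u^2\xi''^2+\int\Bigl(\frac32P+\frac{\kappa(5-p)}4|u|^{p+1}\Bigr)\xi'^2+\frac12\int u^2\xi^2\,dV'.
\end{equation}
\end{lemma}

\begin{proof}
We have $Q(h_\xi)=Q(\xi u')+Q(\xi u',\xi'u)+\frac14Q(\xi'u)$. Using
$L(\xi u')=-\xi''u'-2\xi'u''-V'u\xi$, integration by parts and \eqref{eq-gs}, we find
\begin{align*}
 Q(\xi u')&=\int u'^2\xi'^2-\int V'uu'\xi^2,\\
 Q(\xi u',\xi'u)&=\int\Bigl(\frac12u'^2-\frac32uu''\Bigr)\xi'^2-\int V'u^2\xi\xi',\\
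 Q(\xi'u)&=\int u^2\xi''^2-(p-1)\int|u|^{p+1}\xi'^2 .
\end{align*}
The terms with $V'$ add up to $-\frac12\int V'(u^2\xi^2)'=\frac12\int u^2\xi^2\,dV'$. The coefficient of $\xi'^2$ is $\frac32(u'^2-uu'')-\frac{p-1}4|u|^{p+1}$, and \eqref{eq-log} turns it into the one stated.
\end{proof}

Let $I_0,\dots,I_k$ be the nodal intervals of $u$, and put $u_j:=u1_{I_j}$. Then $X_I=Y\oplus Z$, where
\[
 Z:=\operatorname{span}\{u_0,\dots,u_k\},\qquad
 Y:=\Bigl\{h\in X_I:\int u_jh=0\ \text{ for }0\le j\le k\Bigr\}.
\]
The form $Q$ is negative definite on $Z$, because $Q(u_j)=-(p-1)\int|u_j|^{p+1}$ and $Q(u_i,u_j)=0$ for $i\ne j$.

\begin{proposition}\label{prop-conv}
Assume {\rm(C)} and $1<p\le5$. Then $Q\ge0$ on $Y$. Moreover, if $v\in X_I\setminus\{0\}$ and $Lv=\theta u$ for some $\theta\in\R$, then $Q(v)<0$.
\end{proposition}

\begin{proof}
Each $h_\xi$ lies in $Y$. We claim that these functions are dense in $Y$. Given $h\in Y$, choose $\xi_0\in C_c^2(I)$ with $\xi_0u'=h$ at the $k$ zeros of $u$ in $I$. Then $h-h_{\xi_0}$ vanishes at these points, so it is a sum of functions in $X_{I_j}$ that are orthogonal to $u_j$ in $L^2$. Each of them is a limit in $X$ of functions $g\in C_c^\infty(I_j)$ with $\int ug=0$. Such a $g$ equals $h_\xi$ with $\xi=2u^{-2}\int_{-\infty}^xug\in C_c^2(I_j)$. This proves the claim, and \eqref{eq-id2} gives $Q\ge0$ on $Y$.

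Suppose that $h\in Y$ and $Q(h)=0$, and let $h_{\xi_n}\to h$ in $X$. On each $I_j$, the functions $\xi_n=2u^{-2}\int_{-\infty}^xuh_{\xi_n}$ converge in $C^1_{\mathrm{loc}}$ to a function $\xi$ with $h=\xi u'+\frac12\xi'u$. By \eqref{eq-id2}, $\int P\xi_n'^2\to0$. Since $P>0$, the function $\xi$ is constant on each $I_j$. The constants agree, because $h$ is continuous and $u'\neq0$ at the zeros. Thus $h=cu'$ on $I$. If $I$ is bounded, the boundary condition gives $c=0$.

Now let $Lv=\theta u$ with $v\ne0$, and write $v=y+z$ with $y\in Y$ and $z\in Z$. Then $Q(v,y)=\theta\int uy=0$, and so
\begin{equation}\label{eq-split}
 Q(v)=Q(z)-Q(y)\le0 .
\end{equation}
Equality would force $z=0$, $I=\R$ and $v=cu'$ with $c\neq0$. Then $\theta u=-cV'u$, so $V'$ would be constant. This is impossible for a trap.
\end{proof}

From now on we treat two cases together:
\begin{equation}\label{cases}
 \text{(W)},\ \ 1<p<\infty,\ \ k=0;\qquad\text{or}\qquad\text{(C)},\ \ 1<p\le5,\ \ k\ge0 .
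\end{equation}
In both, a $k$-solution on $\R$ has $\omega>-V_\infty$.

\begin{theorem}\label{thm-nond}
In the cases \eqref{cases}, every $k$-solution on $I$ has Morse index $k+1$ and satisfies $\ker L=\{0\}$.
\end{theorem}

\begin{proof}
In the first case, Proposition~\ref{prop-pos} with $s=p+1$ shows that $Q$ is positive definite on the hyperplane $\{\int u^ph=0\}$. Since $Q(u)<0$, the index is one. Since $Lu=-(p-1)u^p$, the kernel of $L$ lies in this hyperplane, so it is trivial.

In the second case, $Q$ is negative definite on $Z$ and non-negative on $Y$, so the index is $k+1$. Proposition~\ref{prop-conv} with $\theta=0$ shows that the kernel is trivial.
\end{proof}

\section{Uniqueness of standing waves}\label{sec-unique}

We begin with bounded intervals.

\begin{lemma}\label{lem-bdd}
In the cases \eqref{cases}, for each $\omega\in\R$ there is at most one $k$-solution on a bounded interval $(a,b)$.
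\end{lemma}

\begin{proof}
For $\alpha>0$, let $u_\alpha$ solve \eqref{sp} with $u_\alpha(a)=0$ and $u_\alpha'(a)=\alpha$. It exists on $[a,\infty)$, by Gronwall's inequality applied to $u'^2+u^2+\frac2{p+1}|u|^{p+1}$, and it is $C^1$ in $\alpha$. Let $A$ be the set of $\alpha$ for which $u_\alpha$ has at least $k+1$ zeros in $(a,\infty)$, and let $z(\alpha)$ be the $(k+1)$-st of them. As zeros are simple, $A$ is open and $z\in C^1(A)$.

For $\alpha\in A$, the function $v:=\p_\alpha u_\alpha$ solves $Lv=0$ with $v(a)=0$ and $v'(a)=1$. We apply Theorem~\ref{thm-nond} on $(a,z(\alpha))$. It shows that $v(z(\alpha))\ne0$. By Sturm's oscillation theorem \cite{Wei}, the number of zeros of $v$ in $(a,z(\alpha))$ equals the Morse index $k+1$. So $v$ and $u_\alpha'$ both have the sign $(-1)^{k+1}$ at $z(\alpha)$, and
\[
 z'(\alpha)=-\frac{v(z(\alpha))}{u_\alpha'(z(\alpha))}<0 .
\]

Suppose that a component of $A$ has a finite right endpoint $\beta$. Then $z(\alpha)$ stays bounded as $\alpha\uparrow\beta$, and $u_\alpha\to u_\beta$ in $C^1$ on bounded intervals. Since $u_\beta$ has no double zero, the $k+2$ zeros of $u_\alpha$ in $[a,z(\alpha)]$ converge along a subsequence to distinct zeros of $u_\beta$. Thus $\beta\in A$, a contradiction. Hence $A$ is empty or a half-line, and $z(\alpha)=b$ has at most one root.
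\end{proof}

\begin{theorem}\label{thm-line}
In the cases \eqref{cases}, for each $\omega$ there is at most one $k$-solution $\phi_{k,\omega}$ on $\R$. The set $\Omega_k$ of frequencies for which it exists is open, and $\omega\mapsto\phi_{k,\omega}\in X$ is $C^1$ on $\Omega_k$.
\end{theorem}

\begin{proof}
Let $u$ be a $k$-solution on $\R$. We show that it is the limit of $k$-solutions on $(-n,n)$. Equip $X$ with the inner product \eqref{eq-inner}, and define $K\in C^1(X,X)$ by
\[
 (K(v),h)_*=\int_\R\bigl(\Lambda1_{[-\ell,\ell]}v+|v|^{p-1}v\bigr)h\,dx .
\]
Then $u=K(u)$ and $K'(u)$ is compact. By Theorem~\ref{thm-nond}, $1-K'(u)$ is invertible.

Let $\Pi_n$ be the orthogonal projection onto $X_{(-n,n)}$, and put $\Phi_n(v):=v-\Pi_nK(v)$. Since $\Pi_n\to1$ strongly, we have $\Phi_n(u)\to0$, and $\Phi_n'(u)\to1-K'(u)$ in operator norm. Moreover,
$\|\Phi_n'(v)-\Phi_n'(u)\|\le\|K'(v)-K'(u)\|$.
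So for large $n$ the map $v\mapsto v-\Phi_n'(u)^{-1}\Phi_n(v)$ is a contraction of a fixed small ball around $u$. Its fixed point $u_n$ satisfies $\Phi_n(u_n)=0$ and $\|u_n-u\|_X\le C\|\Phi_n(u)\|_X\to0$.

Thus $u_n$ is a solution on $(-n,n)$, and it is a $k$-solution by Lemma~\ref{lem-zeros}\,(iii). By Lemma~\ref{lem-bdd}, $u_n$ does not depend on the choice of $u$. Hence $u=\lim u_n$ is unique. The other assertions follow from the implicit function theorem, Lemma~\ref{lem-zeros}\,(iii) and uniqueness.
\end{proof}

Parts (i) and (ii) of Theorem~\ref{thm-unique} follow from Lemma~\ref{lem-P} and Theorems~\ref{thm-nond} and~\ref{thm-line}, with $\phi_\omega=\phi_{0,\omega}$ and $\Omega=\Omega_0$.

\section{Existence of standing waves}\label{sec-ex}

We write $M_k(\omega):=\|\phi_{k,\omega}\|_{L^2}^2$.

\begin{proposition}\label{prop-branch}
In the cases \eqref{cases}, let $V$ be a trap. Then $\Omega_k=(-\lambda_k,\infty)$, and $M_k(\omega)\to0$ as $\omega\downarrow-\lambda_k$. If $p<5$, then $M_k(\omega)\to\infty$ as $\omega\to\infty$.
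\end{proposition}

\begin{proof}
A solution $u$ with $j$ zeros is an eigenfunction of $H-|u|^{p-1}$. By oscillation theory, $-\omega$ is the eigenvalue of index $j$ of this operator. The min--max principle gives
\begin{equation}\label{eq-ev}
 0<\omega+\lambda_j\le\|u\|_{L^\infty}^{p-1}.
\end{equation}
Hence $\Omega_k\subset(-\lambda_k,\infty)$. Bifurcation from a simple eigenvalue \cite{CR} provides non-trivial solutions $(\omega,u)$ arbitrarily close to $(-\lambda_k,0)$ in $\R\times X$. They have $k$ zeros by \eqref{eq-ev}, so $\Omega_k\neq\emptyset$.

Fix a component of $\Omega_k$. On it, put $u=\phi_{k,\omega}$ and $\sigma(\omega):=S_\omega(u)=\frac\kappa2\|u\|_{L^{p+1}}^{p+1}$. Testing \eqref{sp} with $u$ and using \eqref{eq-inner}, we get
\[
 2\sigma'(\omega)=M_k(\omega)\le\|u\|_X^2\le C\bigl(\|u\|_{L^{p+1}}^{p+1}+\|u\|_{L^2(-\ell,\ell)}^2\bigr)\le C(1+\sigma(\omega))
\]
for $\omega$ in bounded sets. By Gronwall's inequality, $\phi_{k,\omega}$ stays bounded in $X$ as $\omega$ approaches a finite endpoint $\omega_*$ of the component. The embedding $X\subset L^2\cap L^\infty$ is compact. So, by the equation, any sequence $\omega_n\to\omega_*$ has a subsequence along which $\phi_{k,\omega_n}$ converges in $X$ to some $u_*$ satisfying \eqref{sp}.

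If $u_*\ne0$, Lemma~\ref{lem-zeros} gives $\omega_*\in\Omega_k$, which is impossible since $\Omega_k$ is open. So $u_*=0$, and \eqref{eq-ev} gives $\omega_*=-\lambda_k$. This proves the first two assertions.

Finally, $\int Vu^2\ge-\frac12\|u'\|_{L^2}^2-CM_k$. For $p<5$, the Gagliardo--Nirenberg and Young inequalities give
\[
 \tfrac12\|u'\|_{L^2}^2+(\omega-C)M_k\le\|u\|_{L^{p+1}}^{p+1}\le\tfrac12\|u'\|_{L^2}^2+CM_k^{\frac{p+3}{5-p}} .
\]
The last exponent exceeds one, so $M_k(\omega)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unique}\,{\rm(iii)}]
Let $\omega>-\lambda_0$, and let $\mu>0$ be the infimum of
\[
 R(v):=\langle(H+\omega)v,v\rangle/\|v\|_{L^{p+1}}^2
\]
over $X\setminus\{0\}$. For a trap it is attained by compactness.

If $V_\infty<\infty$, let $\mu_\infty$ be the infimum for the constant potential $V_\infty$. It is attained by a positive soliton. Since $V\le V_\infty$ and $V\not\equiv V_\infty$, we have $\mu<\mu_\infty$. Take a minimizing sequence $v_n\rightharpoonup v$ with $\|v_n\|_{L^{p+1}}=1$, and put $t:=\|v\|_{L^{p+1}}^{p+1}$. The functional $\int(V_\infty-V)v^2$ is weakly continuous, so the Brezis--Lieb lemma \cite{BrL} gives
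$\mu\ge\mu t^{2/(p+1)}+\mu_\infty(1-t)^{2/(p+1)}$. Hence $t=1$, and $v$ is a minimizer.

In both cases a multiple of the modulus of a minimizer is a positive solution. Every non-trivial solution $u$ has $S_\omega(u)=\frac\kappa2R(u)^{1/\kappa}$, so the ground states are the solutions that minimize $R$. If $u$ is one of them, then $|u|$ is also a solution. Hence $|u|=\phi_\omega$ and $u=e^{i\theta}\phi_\omega$.

Conversely, let $\omega\in\Omega$. For $f\in H^1$ with compact support,
\begin{equation}\label{eq-Lminus}
 \bigl\langle(H+\omega-\phi_\omega^{p-1})\phi_\omega f,\phi_\omega f\bigr\rangle=\int_\R\phi_\omega^2f'^2\,dx\ge0 .
\end{equation}
Thus $H+\omega\ge\phi_\omega^{p-1}$, and $H+\omega$ has no eigenvalue in $(-\infty,0]$. Its essential spectrum has a positive lower bound, since $\omega>-V_\infty$. Therefore $\omega>-\lambda_0$.
\end{proof}

\section{Proof of stability}\label{sec-sta}

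\subsection{Spectral conditions}
We use the following theorem of \cite{GSS}. Suppose that \eqref{NLS} is locally well-posed in $X$, with an existence time depending only on the norm of the data and with conservation of mass and energy. Let $\omega\mapsto\phi_\omega$ be a $C^1$ curve of solutions of \eqref{sp}. Suppose that $S_\omega''(\phi_\omega)$ has exactly one negative eigenvalue, which is simple, that its kernel is spanned by $i\phi_\omega$, and that the rest of its spectrum has a positive lower bound. Then $e^{i\omega t}\phi_\omega$ is orbitally stable if $\frac d{d\omega}\|\phi_\omega\|_{L^2}^2>0$, and unstable if $\frac d{d\omega}\|\phi_\omega\|_{L^2}^2<0$.

\begin{proposition}\label{prop-gss}
Assume {\rm(W)}, and let $p>1$ and $\omega\in\Omega$. Then $e^{i\omega t}\phi_\omega$ is orbitally stable if $M_0'(\omega)>0$, and unstable if $M_0'(\omega)<0$.
\end{proposition}

\begin{proof}
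Well-posedness is Lemma~\ref{lem-lwp}. For real $v_1,v_2$ we have
\[
 S_\omega''(\phi_\omega)(v_1+iv_2)=Lv_1+iL_-v_2,\qquad L_-:=H+\omega-\phi_\omega^{p-1}.
\]
By Theorem~\ref{thm-nond}, $L$ has one simple negative eigenvalue and no kernel. By \eqref{eq-Lminus}, $L_-\ge0$, and the Wronskian argument of Section~\ref{sec-basic} shows that its kernel is spanned by $\phi_\omega$. The essential spectra of both operators have a positive lower bound. So the theorem of \cite{GSS} applies.
\end{proof}

\subsection{Slope condition}
Let $u=\phi_{k,\omega}$ and $v=\p_\omega\phi_{k,\omega}$. Differentiating \eqref{sp} in $\omega$ gives
\begin{equation}\label{eq-slope}
 Lv=-u,\qquad M_k'(\omega)=2\int_\R uv\,dx=-2Q(v).
\end{equation}
In particular $v\ne0$.

\begin{proof}[Proof of Theorem~\ref{thm-stability}]
Assume (W) and $p\le3$, and write $v=y+cu$ with $\int uy=0$. As in \eqref{eq-split}, we have $Q(v)=c^2Q(u)-Q(y)$. Since $p\le3$, we may take $s=2$ in Proposition~\ref{prop-pos}. Together with $Q(u)<0$, this gives $Q(v)<0$. Under (C) and $p\le5$, the same inequality is contained in Proposition~\ref{prop-conv}. Thus $M_0'(\omega)>0$, and Proposition~\ref{prop-gss} gives stability.
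\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
Existence, uniqueness and smoothness follow from Proposition~\ref{prop-branch} and Theorem~\ref{thm-line}. Every solution is real up to phase and has finitely many zeros, which gives (i). Part (ii) is Theorem~\ref{thm-nond}. Proposition~\ref{prop-conv} and \eqref{eq-slope} give $M_k'>0$, and the limits in Proposition~\ref{prop-branch} complete (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-min}]
By Theorem~\ref{thm-stability} and Proposition~\ref{prop-branch}, $M_0$ is a bijection from $(-\lambda_0,\infty)$ onto $(0,\infty)$. Minimizers of $E$ at mass $m$ exist, by the Gagliardo--Nirenberg inequality and the compact embedding. If $u$ is one, then so is $|u|$, and both solve \eqref{sp} with the same $\omega$. Hence $u=e^{i\theta}\phi_\omega$ with $M_0(\omega)=m$.
\end{proof}

\section{Optimality of the assumptions}\label{sec-sharp}

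Let $U$ be the positive even solution of $-U''+U=U^p$ in $H^1(\R)$.

\subsection{Traps with more than one well}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}\,{\rm(i)}]
Since (W) fails, there are $a<b<c$ with $V(b)>\max\{V(a),V(c)\}$. After a translation and a shift of $\omega$, we may assume $b=0$ and $V\ge0$. Put $\e:=\omega^{-1/2}$. On the set $\{\|v\|_{L^{p+1}}=1\}$ consider
\[
 J_\e(v):=\int_\R\bigl(v'^2+(1+\e^2V(\e y))v^2\bigr)dy,\qquad
 \beta(v):=\int_\R\operatorname{sgn}(y)|v|^{p+1}dy .
\]
Let $\mu_-$, $\mu_0$, $\mu_+$ be the infima of $J_\e$ under the conditions $\beta\le0$, $\beta=0$, $\beta\ge0$, respectively. By compactness they are attained at non-negative functions.

The minimum $\mu_*$ of $\|v\|_{H^1}^2$ on $\{\|v\|_{L^{p+1}}=1\}$ is attained at $U_*:=U/\|U\|_{L^{p+1}}$. Every non-negative minimizing sequence converges to $U_*$ in $H^1$ after translations \cite{Lions}. We test $J_\e$ with $U_*(y-a/\e)$ and $U_*(y-c/\e)$, cut off at distances of order $1/\e$ and normalized. The cut-off errors are exponentially small, so
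\[
 \max\{\mu_-,\mu_+\}\le\mu_*+\e^2\bigl(\max\{V(a),V(c)\}\|U_*\|_{L^2}^2+o(1)\bigr).
\]

Suppose that $\mu_0\le\max\{\mu_-,\mu_+\}$ along a sequence $\e\to0$. Then the minimizers $v_\e$ for $\mu_0$ satisfy $v_\e-U_*(\cdot-y_\e)\to0$ in $H^1$ for some $y_\e$. The condition $\beta(v_\e)=0$ forces $y_\e\to0$. By Fatou's lemma,
\[
 \mu_0\ge\mu_*+\e^2\bigl(V(0)\|U_*\|_{L^2}^2-o(1)\bigr),
\]
a contradiction. So for small $\e$ the minimizers $v_\pm$ for $\mu_\pm$ satisfy $\pm\beta(v_\pm)>0$. They are therefore local minimizers of $J_\e$ on $\{\|v\|_{L^{p+1}}=1\}$. Suitable multiples of $v_\pm(x/\e)$ are distinct positive solutions of \eqref{sp}.
\end{proof}

\subsection{Instability for $p>3$}

We first choose the solution, and then read off the potential from the equation.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}\,{\rm(ii)}]
\emph{Step 1: the potential.} The function $W:=-\log U$ satisfies
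\[
 W''=\kappa U^{p-1},\qquad W'(x)=\tanh\bigl((p-1)x/2\bigr).
\]
Fix a large $\ell$, to be chosen in Step 2. For small $\delta>0$ put
\[
 \eta(x):=\begin{cases}\delta e^{2\max\{x,-1\}},&x\le\ell,\\
 \min\{4\pi,\ \delta e^{2\ell+(x-\ell)/\delta}\},&x\ge\ell .\end{cases}
\]
This is a Lipschitz function lying between two positive constants. Let $w$ solve
\begin{equation}\label{eq-w}
 w''=\kappa e^{-(p-1)w}+\eta,\qquad w(\ell)=W(\ell),\quad w'(\ell)=W'(\ell).
\end{equation}
By convexity, $w$ is bounded below on bounded intervals, so it exists on $\R$. It grows quadratically, and $|w'|$ grows linearly. Define
\[
 u:=e^{-w},\qquad V:=w'^2+\frac2{p+1}u^{p-1}-\eta-1 .
\]
Then $V$ is a locally Lipschitz trap with $V=O(x^2)$, and $u\in X$. Since $u''/u=w'^2-w''$, the function $u$ solves \eqref{sp} with $\omega=1$. By \eqref{eq-w},
\[
 V'=2w'\eta-\eta'=\eta\,(2w-\log\eta)'.
\]

As $\delta\to0$, we have $\eta\to4\pi1_{(\ell,\infty)}$ in $L^1_{\mathrm{loc}}$. So $w$ converges in $C^1_{\mathrm{loc}}$ to a function $w_0$ with
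\[
 w_0=W\ \text{ on }(-\infty,\ell],\qquad w_0(x)\ge W(\ell)+2\pi(x-\ell)^2\ \text{ for }x\ge\ell .
\]
In particular, $w'(-1)\le\frac12W'(-1)<0$ for small $\delta$, and then $V'<0$ on $(-\infty,-1)$. On $(-1,\ell)$ we have $V'=2\eta(w'-1)<0$, because $w'\le W'(\ell)<1$. On $(\ell,\infty)$ the function $2w-\log\eta$ is convex, so $V'$ changes sign at most once, from negative to positive. Hence $V$ satisfies (W). By Theorem~\ref{thm-unique}, $u$ is the ground state with $\omega=1$.

\emph{Step 2: a negative direction orthogonal to $u$.} Put
\[
 f(x):=W'(\min\{x,\ell\}),\qquad \theta:=\frac{\int u^2f}{\int u^2},\qquad h:=u(f-\theta).
\]
Then $h\in X$ and $\int uh=0$. By convexity of $w$, we have $u\le Ce^{-c|x|}$ uniformly for small $\delta$. Let $u_0:=e^{-w_0}$. By dominated convergence and \eqref{eq-gs}, as $\delta\to0$ we have $\theta\to\theta_0:=\int u_0^2f/\int u_0^2$ and
\[
 Q(h)\to Q_0:=\int_\R u_0^2f'^2\,dx-(p-1)\int_\R u_0^{p+1}(f-\theta_0)^2dx .
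\]
Put $\e:=U(\ell)$. Then
\[
 \int_{-\infty}^\ell u_0^2f\,dx=-\frac{\e^2}2,\qquad
 0\le\int_\ell^\infty u_0^2f\,dx\le\e^2\int_0^\infty e^{-4\pi y^2}dy=\frac{\e^2}4 .
\]
Hence $c\e^2\le|\theta_0|\le C\e^2$, with constants independent of $\ell\ge1$. We also have $\int_\ell^\infty U^{p+1}\le C\e^{p+1}$ and $\int_\R U^{p+1}W'=0$, and integration by parts gives
\[
 \int_\R U^2W''^2=\kappa\int_\R U^{p+1}W''=(p-1)\int_\R U^{p+1}W'^2 .
\]
Consequently
\begin{align*}
 Q_0&\le\int_\R U^2W''^2-(p-1)\int_\R U^{p+1}(W'-\theta_0)^2+C\e^{p+1}\\
 &=-(p-1)\theta_0^2\int_\R U^{p+1}+C\e^{p+1}\le-c\e^4+C\e^{p+1}.
\end{align*}
Since $p>3$, we can fix $\ell$ so that $Q_0<0$, and then $\delta$ so that $Q(h)<0$.

\emph{Step 3: instability.} Let $v=\p_\omega\phi_\omega|_{\omega=1}$. By \eqref{eq-slope}, $Q(v,h)=0$. As $v\neq0$ and $Q(h)<0$, the functions $v$ and $h$ are linearly independent. If $M_0'(1)\ge0$, then $Q\le0$ on their span. This plane contains some $g\neq0$ with $\int u^pg=0$, contrary to Proposition~\ref{prop-pos}. So $M_0'(1)<0$, and $e^{it}u$ is unstable by Proposition~\ref{prop-gss}.

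\emph{Step 4: two minimizers.} Let $3<p<5$. As in the proof of Corollary~\ref{cor-min}, each mass $m$ has a positive minimizer $\phi_{\omega(m)}$. Suppose that it is unique for every $m$. If $m_n\to m>0$, the minimizers for $m_n$ are bounded in $X$, and along a subsequence they converge in $X$ to a minimizer for $m$. Hence $m\mapsto\omega(m)$ is continuous.

Since $M_0(\omega(m))=m$, Proposition~\ref{prop-branch} shows that $\omega(m)\to-\lambda_0$ as $m\to0$ and $\omega(m)\to\infty$ as $m\to\infty$. Thus $\omega(\cdot)$ is an increasing bijection onto $(-\lambda_0,\infty)$, with inverse $M_0$. This contradicts $M_0'(1)<0$.
\end{proof}

\subsection{Symmetry breaking for $p>5$}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}\,{\rm(iii)}]
We use Nehari's method \cite{Neh} of minimizing over the position of the zero. For $\omega>0$ and a half-line $I$, put
\[
 d(I,\omega):=\frac\kappa2\inf_{v\in X_I\setminus\{0\}}R(v)^{1/\kappa},
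\]
with $R$ as in Section~\ref{sec-ex}. By compactness, the infimum is attained at a positive solution on $I$.

The function $s(\omega):=d((0,\infty),\omega)$ is continuous, increasing and unbounded. Test functions of the form $v(\sqrt\omega x)$ give
\[
 s(\omega)\le C\omega^{\frac{p+3}{2(p-1)}}=o(\omega)\qquad\text{as }\omega\to\infty,
\]
because $p>5$. So $s$ is not convex on any half-line. Take an interval $[\omega_1,\omega_2]$, as far out as we wish, on which $s$ somewhere exceeds its chord. For small $c>0$, the function $s(\omega)+c(\omega-\omega_1)(\omega-\omega_2)$ minus the chord has an interior maximum. We fix $\omega$ to be such a maximum point. Then
\[
 s(\omega+t)+s(\omega-t)\le2s(\omega)-2ct^2\qquad\text{for small }t .
\]

Let $D(t):=d((-\infty,t),\omega)+d((t,\infty),\omega)$. This function is even and continuous, and $D(0)=2s(\omega)$. For $t>0$ we have $d((t,\infty),\omega)=s(\omega+t)$, so $D(t)\to\infty$ as $|t|\to\infty$. On $(-\infty,t)$ we use the variable $y=t-x$, in which the potential is $y-t+2(t-y)_+$. For small $t$, the minimizing solution $v$ for $s(\omega-t)$ satisfies $v(y)^2\le y\|v'\|_{L^2}^2\le Cy$. Using it as a test function gives $d((-\infty,t),\omega)\le s(\omega-t)+O(t^3)$. Therefore $D(t)<D(0)$ for small $t>0$, and $D$ attains its minimum at some $t_*\ne0$.

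Let $u_-$ and $u_+$ be minimizing positive solutions on $(-\infty,t_*)$ and $(t_*,\infty)$. Translating both by $\tau$ gives a differentiable upper bound for $D(t_*+\tau)$, which is exact at $\tau=0$. Its derivative at $\tau=0$ is $\frac12\int V'(u_-^2+u_+^2)$, and this must vanish. Integrating $P'=-V'u^2$ over each half-line, we find
\[
 \int V'u_-^2=-u_-'(t_*)^2,\qquad\int V'u_+^2=u_+'(t_*)^2 .
\]
So the slopes match, and $u:=u_--u_+$ solves \eqref{sp} on $\R$. Its only zero is $t_*$. The solution $u(-x)$ has its only zero at $-t_*$, so it differs from $\pm u$.
\end{proof}

\appendix

\section{Local well-posedness}\label{sec-lwp}

In one dimension no dispersive estimate is needed, so Kato's contraction argument \cite{Kato} applies to all our potentials.

\begin{lemma}\label{lem-lwp}
Assume {\rm(W)} and $p>1$. For $\psi_0\in X$ there are $T=T(\|\psi_0\|_X)>0$ and a unique solution $\psi\in C([0,T],X)\cap C^1([0,T],X^*)$ of \eqref{NLS} with $\psi(0)=\psi_0$. It conserves mass and energy.
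\end{lemma}

\begin{proof}
The group $e^{-itH}$ is bounded and strongly continuous on $X$. Put $F(v):=|v|^{p-1}v$. Since $X\subset L^\infty$,
\[
 \|F(v)\|_X\le C\|v\|_X^p,\qquad
 \|F(v)-F(h)\|_{L^2}\le C(\|v\|_X+\|h\|_X)^{p-1}\|v-h\|_{L^2}.
\]
A closed ball of $L^\infty(0,T;X)$ is complete for the metric of $L^\infty(0,T;L^2)$. For a suitable radius and small $T$, the Duhamel map is a contraction of this ball. The Duhamel formula then gives the stated regularity, and the $L^2$ estimate gives uniqueness.

Let $\langle\cdot,\cdot\rangle$ be the real pairing of $X^*$ and $X$. Mass is conserved because $\langle\psi_t,\psi\rangle=0$. The function $e^{itH}\psi(t)$ is Lipschitz with values in $X$, with derivative $ie^{itH}F(\psi)$. Hence
\[
 \frac d{dt}\,\frac12\langle H\psi,\psi\rangle=\langle H\psi,iF(\psi)\rangle=\langle\psi_t,F(\psi)\rangle .
\]
The difference quotients of $\psi$ converge strongly in $X^*$, and $F$ is continuous from $X$ into $X$ with its weak topology. So the last expression is also the derivative of $\frac1{p+1}\|\psi\|_{L^{p+1}}^{p+1}$. Thus the energy is conserved.
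\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} G.~L. Alfimov and D.~A. Zezyulin, \emph{Nonlinear modes for the Gross--Pitaevskii equation---a demonstrative computation approach}, Nonlinearity \textbf{20} (2007), 2075--2092.

\bibitem{Bai} M.~Bai, \emph{Strict mass monotonicity for the two-dimensional Gross--Pitaevskii equation with harmonic and quartic traps}, arXiv:2612.26125.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem{BrL} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{CS} J.~A. Carrillo and D.~Slep\v{c}ev, \emph{Example of a displacement convex functional of first order}, Calc. Var. Partial Differential Equations \textbf{36} (2009), 547--564.

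\bibitem{CW} W.~Chen and Z.~Wang, \emph{Uniqueness of prescribed-node radial bound states for a nonlinear Schr\"odinger equation with harmonic potential}, arXiv:2612.18037.

\bibitem{Cof} C.~V. Coffman, \emph{Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions}, Arch. Rational Mech. Anal. \textbf{46} (1972), 81--95.

\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem{FW} A.~Floer and A.~Weinstein, \emph{Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential}, J. Funct. Anal. \textbf{69} (1986), 397--408.

\bibitem{FIK} N.~Fukaya, M.~Ikeda, and H.~Kikuchi, \emph{Stability of standing waves for all frequencies to nonlinear Schr\"odinger equations with potentials in one dimension}, arXiv:2509.23016.

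\bibitem{F} R.~Fukuizumi, \emph{Stability of standing waves for nonlinear Schr\"odinger equations with critical power nonlinearity and potentials}, Adv. Differential Equations \textbf{10} (2005), 259--276.

\bibitem{FJ} R.~Fukuizumi and L.~Jeanjean, \emph{Stability of standing waves for a nonlinear Schr\"odinger equation with a repulsive Dirac delta potential}, Discrete Contin. Dyn. Syst. \textbf{21} (2008), 121--136.

\bibitem{FO1} R.~Fukuizumi and M.~Ohta, \emph{Stability of standing waves for nonlinear Schr\"odinger equations with potentials}, Differential Integral Equations \textbf{16} (2003), 111--128.

\bibitem{FO2} R.~Fukuizumi and M.~Ohta, \emph{Instability of standing waves for nonlinear Schr\"odinger equations with potentials}, Differential Integral Equations \textbf{16} (2003), 691--706.

\bibitem{GSS} M.~Grillakis, J.~Shatah, and W.~Strauss, \emph{Stability theory of solitary waves in the presence of symmetry. I}, J. Funct. Anal. \textbf{74} (1987), 160--197.

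\bibitem{GLW} Y.~Guo, C.~Lin, and J.~Wei, \emph{Local uniqueness and refined spike profiles of ground states for two-dimensional attractive Bose--Einstein condensates}, SIAM J. Math. Anal. \textbf{49} (2017), 3671--3715.

\bibitem{Kato} T.~Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 113--129.

\bibitem{KKP} E.~Kirr, P.~G. Kevrekidis, and D.~E. Pelinovsky, \emph{Symmetry-breaking bifurcation in the nonlinear Schr\"odinger equation with symmetric potentials}, Comm. Math. Phys. \textbf{308} (2011), 795--844.

\bibitem{KAT} Yu.~S. Kivshar, T.~J. Alexander, and S.~K. Turitsyn, \emph{Nonlinear modes of a macroscopic quantum oscillator}, Phys. Lett. A \textbf{278} (2001), 225--230.

\bibitem{KKMST} M.~Kunze, T.~K\"upper, V.~K. Mezentsev, E.~G. Shapiro, and S.~Turitsyn, \emph{Nonlinear solitary waves with Gaussian tails}, Phys. D \textbf{128} (1999), 273--295.

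\bibitem{Kw} M.~K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case. II}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

\bibitem{McC} R.~J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997), 153--179.

\bibitem{MST} J.~B. McLeod, C.~A. Stuart, and W.~C. Troy, \emph{Stability of standing waves for some nonlinear Schr\"odinger equations}, Differential Integral Equations \textbf{16} (2003), 1025--1038.

\bibitem{Neh} Z.~Nehari, \emph{Characteristic values associated with a class of nonlinear second-order differential equations}, Acta Math. \textbf{105} (1961), 141--175.

\bibitem{NTV} B.~Noris, H.~Tavares, and G.~Verzini, \emph{Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains}, Anal. PDE \textbf{7} (2014), 1807--1838.

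\bibitem{RW} H.~A. Rose and M.~I. Weinstein, \emph{On the bound states of the nonlinear Schr\"odinger equation with a linear potential}, Phys. D \textbf{30} (1988), 207--218.

\bibitem{St} C.~A. Stuart, \emph{Uniqueness and stability of ground states for some nonlinear Schr\"odinger equations}, J. Eur. Math. Soc. \textbf{8} (2006), 399--414.

\bibitem{Tang} M.~Tang, \emph{Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\R^n$, $n\ge3$}, arXiv:2409.06915.

\bibitem{Wei} J.~Weidmann, \emph{Spectral theory of ordinary differential operators}, Lecture Notes in Mathematics, vol.~1258, Springer, Berlin, 1987.

\end{thebibliography}

\end{document}
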